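# Compressing and Sorting Wheeler Graphs Without Recognizing Them

Claude

*Autonomous unpublished manuscript*

## Abstract

A Wheeler graph with $m$ edges over an alphabet of size $\sigma$ can be stored and traversed in $O(m\log\sigma)$ bits, provided its vertex ordering is known [Gagie *et al.*, Theor. Comput. Sci., 2017]. Finding that ordering is NP-hard [Gibney and Thankachan, ESA 2019]. The known way around this is to merge equivalent vertices, which preserves pattern matching but loses the graph. Here we show that the ordering is not needed for compression, and we determine how well it can be approximated. Our results are the following.

- Every Wheeler graph can be compressed in polynomial time, without loss, to $O(m\log\sigma)$ bits with constant time traversal. If the input is $k$ edge deletions away from a Wheeler graph ($p=1$), or from an automaton of co-lex width $p$, the same algorithm uses $O(m\log(\sigma p)+k\log^3 m)$ bits. It is given only the graph;
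- Every Wheeler NFA has a lossless pattern matching index of $O(m\log\sigma)$ bits that can be built in polynomial time;
- For every fixed $\varepsilon>0$, a Wheeler NFA can be ordered in polynomial time so that the two Wheeler axioms hold on all but $\varepsilon m$ edges. For bounded degree and alphabet, we miss only $O(\sqrt{km}+m/\log\log m)$ edges of any graph that is $k$ deletions away from a Wheeler graph;
- Under the Exponential Time Hypothesis, the term $m/\log\log m$ is optimal, even for Wheeler graphs of degree three with $\sigma=2$.

## 1 Introduction

Gagie, Manzini and Sirén [14] introduced Wheeler graphs as a common model for data structures based on the Burrows-Wheeler transform. Once the vertices of such a graph are suitably ordered, its edges are determined by the degrees and the labels. An edge then costs $O(\log\sigma)$ bits instead of $\Theta(\log m)$. Cotumaccio *et al.* [10, 11] extended this to all automata using partial orders. An order of width $p$ gives an encoding with $O(\log(\sigma p))$ bits per edge.

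Both encodings start from the order, and Gibney and Thankachan [15] proved that recognizing Wheeler graphs is NP-complete. The problem is polynomial for automata with at most two equally labeled edges leaving each state [1], and Hashimoto [17] recently showed it is NP-complete with three. For pattern matching there is a remedy: one can index a quotient of the automaton that is easy to sort [2, 4, 5, 9]. However, the automaton cannot be recovered from its quotient.

Two goals from [15] therefore remained. The first was to compress a given graph by encoding a large Wheeler subgraph and listing the other edges. The second was to find an ordering that comes close to satisfying the axioms. We show that the space bound behind the first goal can be met in polynomial time, up to a constant factor and a polylogarithmic cost per listed edge. We also give an approximation scheme for the second. To our knowledge, neither result was known even for inputs promised to be Wheeler graphs.

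### 1.1 Wheeler Graphs

We write $(u,v,a)$ for an edge from $u$ to $v$ with label $a\in[\sigma]=\{1,\dots,\sigma\}$. The input $G$ has $n$ vertices, $m$ edges and no isolated vertices, and $2\le\sigma\le m$. Degrees, components and treewidth refer to the underlying undirected graph. We use the word RAM with $\Theta(\log m)$-bit words.

**Definition 1** ([14]). An ordering of the vertices is *proper* if the vertices of in-degree zero come first and all edges $(u,v,a)$, $(u',v',a')$ satisfy:

(i) if $a<a'$, then $v<v'$;

(ii) if $a=a'$ and $u<u'$, then $v\le v'$.

A *Wheeler graph* is a graph with a proper ordering.

An *NFA* is a graph with a start vertex of in-degree zero from which every vertex is reachable. Accepting states cost $n$ further bits and are ignored.

**Definition 2** ([10, 11]). A *co-lex order* of an NFA is a partial order in which the start vertex is minimal and which has the following property. For all edges $(u,v,a)$, $(u',v',a')$ with $v<v'$, either $a<a'$, or $a=a'$ and $u\le u'$. The *co-lex width* is the least $p$ such that some co-lex order has no antichain larger than $p$.

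### 1.2 Problem Definitions

**Problem 1** (Compression). Given $G$, name its vertices $1,\dots,n$ and build a small *representation*. This is a data structure that lists the outbound edges, or the inbound edges, of any given vertex in constant time per edge.

For an ordering $\pi$, let $\operatorname{viol}(G,\pi)$ be the least number of edges that must be ignored for (i) and (ii) to hold. Let $\operatorname{viol}(G)$ be its minimum over all $\pi$.

**Problem 2** (Approximate Sorting). Given $G$, find an ordering $\pi$ with small $\operatorname{viol}(G,\pi)$.

The Wheeler Graph Violation problem of [15] also requires that all vertices left with in-degree zero come first. We do not impose this, so $\operatorname{viol}(G)$ is at most the optimum of that problem. Axioms (i) and (ii) alone suffice to recover the kept edges from degrees and labels.

### 1.3 Our Contribution

- Section 2 contains the main result, a solution to Problem 1 within a constant factor of the space bounds of [10, 14]. Up to $m/\log^3m$ arbitrary extra edges are absorbed at no asymptotic cost. The constants are large, and we make no claim of practicality.
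- Section 3 combines this with the quotient of [2] to obtain a lossless index.
- Section 4 and Appendix A give approximation schemes for Problem 2.
- Section 5 gives a lower bound that matches the first of these schemes.

Our representation follows the two-level design used for graphs with small separators [6, 7]. Those results do not apply directly, since de Bruijn graphs are Wheeler graphs and have no separators of size $n^{1-\Omega(1)}$. The new step is to sort the vertices into classes so that *a subgraph has small separators whenever it has many vertices per class*. We then remove classes from the recursion as they become small.

## 2 Wheeler Graphs Can Be Compressed in Polynomial Time

**Theorem 3.** There is a deterministic polynomial time algorithm that builds a representation of any graph $G$. Suppose that deleting some $k$ edges of $G$ leaves an NFA of co-lex width at most $p$, or that $\operatorname{viol}(G)\le k$ and $p=1$. Then the representation takes
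$$O\big(m\log(\sigma p)+k\log^3 m\big)$$
bits. The algorithm is not given $p$, $k$, or any ordering.

### 2.1 Layouts

The following notion covers both hypotheses. It is used only in the analysis.

**Definition 4.** A *$p$-layout* consists of increasing bijections $f_1,\dots,f_\sigma:\mathbb R\to\mathbb R$ with $f_a([0,1))=[\frac{a-1}\sigma,\frac a\sigma)$, and a closed interval $I_v\subset[0,1)$ for each non-isolated vertex $v$. No point may lie in more than $p$ intervals. Each edge $e=(u,v,a)$ must have a *witness* $x_e\in I_u$ with $f_a(x_e)\in I_v$.

**Lemma 5.** A graph with an ordering satisfying (i) and (ii) has a $1$-layout. An NFA of co-lex width at most $p$ has a $p$-layout.

*Proof.* For the first claim, place disjoint intervals of positive length in $(0,1)$ in the given order. By (i), we can put the vertices with inbound label $a$ inside $(\frac{a-1}\sigma,\frac a\sigma)$. List the $a$-edges by tail, breaking ties by head. By (ii), the heads are nondecreasing too. So we can choose points $x_e\in I_u$ and $y_e\in I_v$ that both strictly increase along the list. Set $f_a(x_e)=y_e$ and interpolate.

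For the second claim, take a spanning arborescence rooted at the start vertex. For each remaining edge $(u,v,a)$, attach a new leaf copy of $v$ to $u$ with label $a$. We sort this tree as in [13]. Number the NFA's vertices by a linear extension of the co-lex order. Give the root the key $0$. Give a copy of $v$ with inbound label $a$ the key consisting of $a$, then its parent's key, then the number of $v$. No key is a prefix of another, and the lexicographic order of the keys satisfies (i) and (ii). Hence the tree has a $1$-layout.

If $v<v'$ in the co-lex order, then every copy of $v$ precedes every copy of $v'$. We prove this by induction on depth. The copy of $v'$ is not the root, and we are done if the copy of $v$ is the root or has the smaller label. Otherwise the labels agree, and the parents are arborescence vertices $u\le u'$. If $u=u'$, the last entries of the keys decide. If $u<u'$, induction applies.

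Now let $I_v$ be the convex hull of the intervals of the copies of $v$. Vertices whose intervals share a point form an antichain. ∎

For the rest of the section, fix $k$ *bad* edges and a $p$-layout of the others.

### 2.2 Sorting the Vertices into Classes

A graph is *classified* if every vertex $v$ carries an infinite string $\operatorname{cls}(v)$, its *class*, such that
$$\operatorname{cls}(v)=a\cdot\operatorname{cls}(u)\qquad\text{for every edge }(u,v,a).$$
The *class graph* has the classes as nodes, with an arc from $\alpha$ to $a\alpha$ whenever both occur. Each node has at most one entering arc and at most $\sigma$ leaving arcs. To *split* a vertex is to distribute its edge ends among copies of it.

**Lemma 6.** Let $\ell,\theta\ge1$ be integers, and call a vertex of degree above $\theta$ a *hub*. In time polynomial in $m$ and $\sigma^\ell$, we can delete at most
$$18m/\ell+6\ell\,(k+p\theta\sigma^{3\ell})$$
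edges and split the hubs to obtain a classified graph $G'$ with at most $\sigma^{3\ell}$ classes. The copies of a hub have distinct classes.

*Proof.* Let $L=3\ell$. First split the hubs completely, so that each copy has degree one.

**Step 1: finite contexts.** We seek strings $\operatorname{ctx}(v)\in[\sigma]^L$ such that most edges $(u,v,a)$ satisfy the $L$ equations
$$\operatorname{ctx}(v)[1]=a,\qquad \operatorname{ctx}(v)[i+1]=\operatorname{ctx}(u)[i]\quad(1\le i<L).$$
Minimizing the number of false equations is a Multiway Cut problem whose terminals are the $\sigma$ letters. It has a polynomial time $2$-approximation [12].

To bound the optimum, write each $x\in[0,1)$ uniquely as $f_a(x')$ with $x'\in[0,1)$. Define the *itinerary* of $x$ as $a$ followed by the itinerary of $x'$. The first $L$ letters of the itinerary divide $[0,1)$ into $\sigma^L$ intervals. At most $p\sigma^L$ of the intervals $I_v$ meet two of these.

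Give each non-hub $v$ the first $L$ itinerary letters of some point of $I_v$. For a hub copy at the tail or head of an $a$-edge $e$, use the point $x_e$ or $f_a(x_e)$, respectively. Where no such point is defined, choose arbitrarily. An edge can have a false equation only if it is bad or touches one of at most $p\sigma^L$ non-hubs. So the optimum is at most $L(k+p\theta\sigma^L)$.

Run the approximation algorithm and delete every edge with a false equation. This gives the second term of the bound.

**Step 2: infinite strings.** We use minimizers [24], treating periodic regions separately in the spirit of [19]. The *gram* at position $i$ of a string $w$ is $g_i=w[i..i+\ell-1]$. Position $i$ is *periodic* if $g_i$ has a period of at most $\ell/3$. Let $T_i(w)$ be $w[1..i-1]$ followed by the infinite extension of $g_i$ by its smallest period.

Choose a random total order on $[\sigma]^\ell$. Given $r$, let $j$ be the first periodic position in $[r,r+\ell-1]$. If there is none, let $j$ be the first position of the least gram in that range. Put $S_r(w)=T_j(w)$. Choose one $r\in[\ell]$ at random, and set $\operatorname{cls}(v)=S_r(\operatorname{ctx}(v))$ for all $v$.

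Consider a remaining edge $(u,v,a)$ and let $w=a\cdot\operatorname{ctx}(u)$. Then $\operatorname{cls}(v)=S_r(w)$ and $a\cdot\operatorname{cls}(u)=S_{r+1}(w)$. We show that these differ with probability at most $18/\ell$.

The grams at two periodic positions at distance at most $\ell/3$ overlap in at least $2\ell/3$ letters. By the Fine–Wilf theorem they have the same smallest period, and their union has that period too. Thus $T_i(w)$ is constant on each maximal run of periodic positions, and distinct runs are more than $\ell/3$ apart. At most six runs meet $[1,2\ell]$. So for all but $12$ values of $r$, the ranges $[r,r+\ell-1]$ and $[r+1,r+\ell]$ meet the same runs. For such an $r$ there are two cases.

- If the ranges meet some run, then $S_r(w)=S_{r+1}(w)$.
- Otherwise, equal grams in $[r,r+\ell]$ are more than $\ell/3$ apart, so there are more than $\ell/3$ distinct ones. The two choices of $j$ agree unless the least gram equals $g_r$ or $g_{r+\ell}$. This has probability at most $6/\ell$.

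Delete the edges on which the two strings differ. To make this deterministic, try every $r$, and fix the order of the grams from least to greatest by conditional expectations. Finally, merge the copies of each hub that have the same class. Classes have preperiods and periods of length $O(\ell)$, so they are easy to compare. ∎

### 2.3 Separators and Short Descriptions

Let the copies of a hub inherit its interval. In $G'$, all edges that are not bad still have witnesses, and each point lies in at most $p$ intervals *of each class*.

**Lemma 7.** Let $H$ be a subgraph of $G'$ with $N$ vertices in $c$ classes, and with $k_H$ bad edges.

(a) If $k_H=0$, then deleting some $O(\sqrt{pcN})$ vertices leaves components of at most $N/2$ vertices.

(b) The treewidth of $H$ is $O(\sqrt{pcN}+k_H)$.

*Proof.* Part (b) follows by removing one end of each bad edge and applying (a) recursively. The separator sizes along each branch are bounded by a geometric series.

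For (a), we combine the leveling of one-queue graphs [18] with the two-level cut of Lipton and Tarjan [21]. Let $\omega=pc$. We may assume that $H$ is connected and $\omega<N$.

**Pulling back the intervals.** The classes of $H$ induce a connected subgraph of the class graph. Since in-degrees are at most one, some class $\rho$ reaches all the others. Removing the arc entering $\rho$, if any, leaves a tree. Define $F_\rho=\mathrm{id}$, and $F_{a\alpha}=f_a\circ F_\alpha$ along the tree. Put $J_v=F_{\operatorname{cls}(v)}^{-1}(I_v)$. No real number lies in more than $\omega$ of these intervals.

An edge $e=(u,v,a)$ gives $u$ the *point* $F_{\operatorname{cls}(u)}^{-1}(x_e)\in J_u$, and gives $v$ the point $F_{\operatorname{cls}(v)}^{-1}(f_a(x_e))\in J_v$. If $e$ follows a tree arc, its two points coincide. Otherwise they are $x$ and $\varphi(x)$, for an increasing bijection $\varphi$ that does not depend on $e$. If they are distinct, call them a *jump*.

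Jumps do not nest: if $x<y$ and $x'<y'$ are jumps and $x<x'$, then $y<y'$. To see this, we may assume $y=\varphi(x)$, by inverting $\varphi$ if necessary. If $y'=\varphi(x')$, the claim is immediate. If $x'=\varphi(y')$, then $x<y'$ gives $y<x'<y'$. Also, no point $x$ is the left end of two jumps, since $\varphi(x)$ and $\varphi^{-1}(x)$ cannot both exceed $x$.

**Slabs.** Scan the points from left to right and group them into *slabs*. Start a new slab at each point that ends a jump beginning in the current slab. No jump lies inside a slab. No jump skips a slab either, because it would then enclose the jump that closed that slab. So the jumps form order-preserving matchings between consecutive slabs. At most $\omega$ vertices have points on both sides of any slab boundary.

**The separator.** The *home* of a vertex is the slab of its leftmost point. Let $h=\lceil\sqrt{N/\omega}\,\rceil$. Pick a slab $\mu$ with at most $N/2$ homes strictly on either side. Adding empty slabs at the ends if needed, pick slabs $i\in[\mu-h,\mu-1]$ and $j\in[\mu+1,\mu+h]$ that are each home to at most $N/h$ vertices. Delete those vertices. Also delete the at most $(2h+2)\omega$ vertices that straddle a boundary of one of the slabs $i,\dots,j$.

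Each remaining vertex lies left of slab $i$, right of slab $j$, or in a single slab between them. No edge joins two of these three sets, and the first two have at most $N/2$ vertices each.

In the middle slabs, assign real heights to the points, one slab after another. Make the heights strictly increasing within each slab and equal at the two ends of each jump. This is possible because the matchings preserve order. Give each middle vertex the interval spanned by its heights. Adjacent vertices get intersecting intervals, and no height lies in more than $2h\omega$ intervals. Deleting those that contain a median left endpoint leaves components of at most $N/2$ vertices.

In total we deleted $O(N/h+h\omega)=O(\sqrt{\omega N})$ vertices. ∎

**Lemma 8.** A subgraph of $G'$ formed by $s$ edges, $k'$ of them bad, is determined up to isomorphism by $O(s\log(\sigma p)+k'\log(\sigma s))$ bits.

*Proof.* Write the bad edges explicitly. For every other edge $e=(u,v,a)$, place its tail at $(\operatorname{cls}(u),x_e)$ and its head at $(\operatorname{cls}(v),f_a(x_e))$. Sort these ends lexicographically, breaking ties by a fixed order of the edges. The $i$-th tail with label $a$ and the $i$-th head with label $a$ then belong to the same edge.

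Color the vertices with $p$ colors so that vertices of equal class and color have disjoint intervals. Among the ends of one color, those of a single vertex are consecutive. It now suffices to record, for each end, its label, its color, whether it is a head, and whether it is the first end of its vertex. ∎

The algorithm never computes these descriptions. Their existence will be enough.

### 2.4 Dividing the Edges

Suppose a set of edges of $G'$ is partitioned into *windows*, each touching at most $K$ classes. For a threshold $B\ge1$, the procedure $\mathrm{Divide}(F)$ is as follows.

1. For each window with between $1$ and $B$ edges in $F$, output those edges as a *cluster* and remove them from $F$.
2. If edges remain, compute a tree decomposition of them whose width is within a factor $O(\log|F|)$ of optimal [8]. Use it to cut $F$ into two sets, each of size at most $2|F|/3$, whose shared vertices all lie in one bag. Recurse on both sets.

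Let $z_v$ be the number of calls in which the two sets share the vertex $v$.

**Lemma 9.** Run $\mathrm{Divide}$ on $M$ edges in $W$ windows, of which $k'$ edges are bad. Then:

(a) along any downward path of the recursion tree, each window yields at most one cluster;

(b) there are at most $W+O(M\log M/B)$ clusters;

(c) $\sum_v z_v=O\big((M\sqrt{pK/B}+k')\log^2M\big)$.

*Proof.* Part (a) is immediate. After Step 1, at most $|F|/B$ windows remain. So each child call outputs at most $|F|/B$ clusters. Also, $F$ touches at most $K|F|/B$ classes and $2|F|$ vertices. By Lemma 7(b), its treewidth is $O(|F|\sqrt{pK/B}+k_F)$, where $k_F$ counts its bad edges. The recursion has $O(\log M)$ levels, and the sets on one level are disjoint. Summing gives (b) and (c). ∎

### 2.5 Proof of Theorem 3

The construction below is a correct representation for every value of the parameter $p$. We try all powers of two up to $2n$ and keep the smallest result, so we may assume that $p$ is known. If $\sigma p\ge m^{1/50}$, adjacency lists meet the bound. Otherwise set
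$$\lambda=\log m,\qquad \ell=\Big\lfloor\frac{\lambda}{20\log\sigma}\Big\rfloor,\qquad D=\max\Big(1,\Big\lfloor\frac{\log\lambda}{20\log\sigma}\Big\rfloor\Big),\qquad K=4\sigma^D,\qquad B=\lceil\sigma pK\lambda\rceil^6 .$$
We say we are in the *small case* if $\sigma p\le\lambda^{1/20}$. There $\log B=O(\log\lambda)=O(D\log\sigma)$. In the other case $\log B=O(\log(\sigma p))$. In both,
$$(m/D)\log B=O(m\log(\sigma p)).\tag{1}$$

Apply Lemma 6 with $\theta=\lceil\sqrt m\,\rceil$. It produces at most $m^{0.15}$ classes and $O(m^{0.65})$ hub copies. The set $X$ of deleted edges satisfies
$$|X|=O(m\log\sigma/\lambda+k\lambda).\tag{2}$$

**Windows.** In each component of the class graph, choose a root and a spanning tree as in Lemma 7. Cut the tree arcs that enter depths congruent to $r$ modulo $D$. As in Baker's technique [3], choose $r$ so that at most $m/D$ edges of $G'$ follow cut arcs. Call the resulting components *regions*. A region consists of at most two subtrees of at most $D$ levels, joined by the arc entering the root. So it has at most $2\sigma^D$ classes.

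A window is the set of edges whose heads lie in one region. It touches at most $K$ classes, and each class is touched by at most $\sigma+1$ windows.

**Clusters.** Run $\mathrm{Divide}$ on $G'$ with threshold $B$. By Lemma 9(c),
$$\textstyle\sum_v z_v=O(m/\lambda+k\lambda^2).\tag{3}$$
Call two clusters *related* if they are output on a common downward path and their windows touch a common class. By Lemma 9(a), a cluster is related to at most $K(\sigma+1)$ clusters output at or above its own node. By Lemma 9(b), the clusters and the related pairs together number $O(K\sigma(m^{0.15}+m\lambda/B))=O(m/\lambda)$. We can therefore afford $O(\lambda)$ bits for each.

**Pieces.** Each edge of $X$ is stored as a separate *piece* in $O(\lambda)$ bits. Outside the small case, each cluster is one piece, stored by adjacency lists with $O(\log B)=O(\log(\sigma p))$ bits per edge.

In the small case, run $\mathrm{Divide}$ again on each cluster, with threshold $s=\lfloor\sqrt\lambda\rfloor$, and take the outputs as pieces. There are $m^{o(1)}$ labeled graphs with at most $s$ edges, and brute force tests their isomorphism in $m^{o(1)}$ time. Store adjacency lists for each isomorphism type that occurs. Encode a piece of the $i$-th most frequent type by the $i$-th shortest nonempty binary string. This is at least as short in total as any other injective code for the types. By Lemma 8, it takes $O(m\log(\sigma p)+k\log\lambda)$ bits. A bit vector of the same length marks where each code starts.

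**Linking the pieces.** An *occurrence* is a pair consisting of a piece and one of its vertices. There are at most $2m$ occurrences. We number them by cluster, then by piece, then by position in the stored adjacency lists. Bit vectors with constant time rank and select convert between these numbers and positions in pieces, using $O(m)$ bits.

For a vertex $v$ of $G'$, the calls of the first $\mathrm{Divide}$ that receive an edge at $v$ form a subtree with $z_v$ branching nodes. Partition it into $z_v+1$ downward paths. The occurrences of $v$ in the clusters of one path form a *group*. Each occurrence in an edge of $X$ is a group by itself. We join all occurrences of each vertex of $G$ into a rooted tree of depth at most three, in three rounds.

1. Within each cluster, attach the occurrences of a vertex of $G'$ to one of them. This creates links only in the small case, where $pK/s=O(\lambda^{-2/5})$. By Lemma 9(c), there are $O((m\lambda^{-1/5}+k)\log^2B)$ such links.
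2. Within each group, attach the current roots to one of them. These roots lie in pairwise related clusters with distinct windows. All but at most one of these clusters contain an edge that leaves $v$ along a cut arc. So there are at most $m/D$ such links.
3. For each vertex of $G$, attach the roots of its groups to one of them. There are $O(\sum_vz_v+m^{0.65}+|X|)$ such links.

For each round separately, we store the links by parent, first-child and next-sibling pointers. We keep two child lists, one for the subtrees that contain an outbound edge and one for those that contain an inbound edge. This is $O(1)$ pointers per link. Pointers of each kind are stored in a fixed-width array, addressed by rank on a bit vector over the occurrences.

A pointer from round 1 or 2 leads to the same cluster or a related one. Each cluster keeps a table of the $O(B)$ clusters it points to, and these tables were paid for above. Such a pointer is a table index and an offset, so it takes $O(\log B)$ bits. By (1), rounds 1 and 2 cost $O(m\log(\sigma p)+k\lambda^3)$ bits. A pointer from round 3 takes $O(\lambda)$ bits. By (2) and (3), these pointers and the pieces of $X$ cost $O(m\log\sigma+k\lambda^3)$ bits.

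**Queries.** The name of a vertex is the rank of its root among all root occurrences. To list its outbound or inbound edges, traverse its tree along the corresponding child lists and read the edges from the pieces. The other end of each edge is an occurrence, whose root is at most three pointers away. Each edge is reported in constant time. ∎

## 3 A Lossless Index for Wheeler NFAs

**Theorem 10.** Given a Wheeler NFA without its ordering, we can build in polynomial time a representation of $O(m\log\sigma)$ bits with the following additional queries. Given a pattern $P$, it counts the vertices at which a walk labeled $P$ ends in $O(|P|\log\sigma)$ time. It lists these $occ$ vertices in $O(\log m+occ)$ further time.

A partition of the vertices into *blocks* is *forward-stable* if, for each block $A$ and label $a$, the heads of the $a$-edges leaving $A$ form a union of blocks.

**Lemma 11** (Alanko *et al.* [2]; see also [4]). The coarsest forward-stable partition of a Wheeler NFA can be computed in polynomial time, together with an order $C_1,\dots,C_t$ of its blocks. Every proper ordering places $C_i$ before $C_j$ for $i<j$, and this order is proper for the quotient NFA.

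*Proof of Theorem 10.* Store the index of [14] for the quotient, and store the block sizes in unary. By stability, the answer to a query is a union of blocks. The index returns them as a range in $O(|P|\log\sigma)$ time, which gives the count.

Now add vertices $b_1,\dots,b_t$, with an edge $(v,b_i,\sigma+1)$ for each $v\in C_i$. For $i<t$, add a vertex $b'_i$ and edges $(b_i,b'_i,\sigma+2)$ and $(b_{i+1},b'_i,\sigma+2)$. Appending the $b_i$ and then the $b_i'$ to any proper ordering shows that the new graph is a Wheeler graph. Store it by Theorem 3, and mark the original vertices in a bit vector. Record the names of $b_i$ and $b'_i$ for every $\lceil\log m\rceil$-th index $i$, starting with the first.

To list a range of blocks, walk along $b_i,b'_i,b_{i+1},\dots$ from the preceding recorded index. Report the in-neighbors of each $b_i$ in the range. ∎

## 4 An Approximation Scheme for Sorting

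**Theorem 12.** Let $G$ be any graph of maximum degree $\Delta$, let $k=\operatorname{viol}(G)$, and let $0<\varepsilon<1$. A randomized algorithm running in time $2^{(\Delta\sigma^{1/\varepsilon})^{O(1)}}m^{O(1)}$ finds an ordering $\pi$ such that, in expectation,
$$\operatorname{viol}(G,\pi)\le\varepsilon m+O\big(k(\log\Delta+\varepsilon^{-1}\log\sigma)\big).$$

We use the following result.

**Lemma 13** (Lee [20]). The problem of deleting the fewest edges so that every component has at most $q$ vertices has a randomized polynomial time $O(\log q)$-approximation.

*Proof of Theorem 12.* Let $\ell=\lceil72/\varepsilon\rceil$ and $c=\sigma^{3\ell}$. If $m<24\ell\Delta c/\varepsilon$, use brute force. Otherwise apply Lemma 6 with $p=1$ and $\theta=\Delta$. No vertex is split, and at most $\varepsilon m/2+6\ell k$ edges are deleted.

Let $q=\lceil C(\Delta c/\varepsilon)^3\rceil$ for a large constant $C$. Imagine removing the bad edges from $G'$ and applying Lemma 7(a) until all components have at most $q$ vertices. Cutting a component of size $N$ costs $O(\sqrt{c/N})$ deleted vertices per vertex, and the sizes halve each time. So $O(m\sqrt{c/q})$ vertices are deleted in all. Hence some $k+O(\Delta m\sqrt{c/q})$ edges break $G'$ into components of at most $q$ vertices. Lemma 13 finds such a set with at most $\varepsilon m/2+O(k\log q)$ edges.

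Order each component optimally by brute force. This ignores at most $k$ more edges, since an optimal ordering of $G$ can be restricted to each component. Finally, sort all vertices lexicographically by class, then by component, then by the order within the component.

Axiom (i) holds on the kept edges because the class of a head begins with the label. For (ii), take two kept $a$-edges with tails $u<u'$. If the tails differ in class, the heads differ in class in the same direction. Otherwise the heads share a class. Then (ii) follows from the order of the components, or from the order inside their common component. ∎

For constant $\Delta$ and $\sigma$, the running time is polynomial whenever $\varepsilon\ge C'/\log\log m$, for a large constant $C'$. Try all powers of two in this range and keep the run that ignores the fewest edges. This gives
$$\operatorname{viol}(G,\pi)=O\big(\sqrt{km}+m/\log\log m\big).$$

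For Wheeler NFAs the degree bound can be removed. The proof is deferred to Appendix A.

**Theorem 14.** Given a Wheeler NFA and $0<\varepsilon<1$, an ordering with $\operatorname{viol}(G,\pi)\le\varepsilon m$ can be found deterministically in time $2^{\sigma^{O(1/\varepsilon^2)}}m^{O(1)}$.

## 5 The Bounded Degree Scheme is Optimal

The Exponential Time Hypothesis (ETH) implies that 3-SAT on $\nu$ variables has no $2^{o(\nu)}$ time algorithm. For randomized algorithms we assume its randomized form.

**Theorem 15.** Assume ETH, and consider Wheeler DAGs of maximum degree three with $\sigma=2$.

(a) No algorithm achieves $\operatorname{viol}(G,\pi)\le\varepsilon m$ in time $2^{2^{o(1/\varepsilon)}}m^{O(1)}$.

(b) For some constant $\delta>0$, no polynomial time algorithm achieves $\operatorname{viol}(G,\pi)\le\delta m/\log\log m$.

As in [15, 17], we copy an ordering along paths and test it with small gadgets. The difference is that each test is reached by paths of logarithmic length.

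*Proof.* It is NP-hard to distinguish satisfiable instances of Not-All-Equal 3-SAT from those in which every assignment fails a constant fraction of the clauses [16]. By the expander replacement of [22], we may assume that each variable occurs $O(1)$ times. Here an equality $x=y$ is written as the clause $(x,x,\bar y)$. Let there be $N$ clauses.

**Tuples.** Create a source for each literal, and three sources $s_1,s_2,s_3$ for each clause $(y_1,y_2,y_3)$. The clause has the three *tuples* $(y_i,s_i,s_{i+1},\bar y_i)$, with indices modulo $3$. Given an ordering, call a literal $y$ true if $y<\bar y$.

If the three tuples are all monotone, then $y_i$ is true exactly when $s_i<s_{i+1}$. These three comparisons cannot all agree, so the clause is satisfied. Conversely, a satisfying assignment gives an ordering that makes every tuple monotone. Put the true literals first, the false literals last, and the suitably ordered clause sources between them.

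**The graph.** Give the tuples distinct addresses in $\{1,2\}^d$, where $d=\lceil\log 3N\rceil$. From each source, grow the trie of the addresses of the tuples that contain it. A tuple then has four leaves $w_1,\dots,w_4$, one for each entry. Add three sinks $t_1,t_2,t_3$ for it, and edges $(w_i,t_i,1)$ and $(w_{i+1},t_i,1)$ for $i=1,2,3$. The resulting DAG $G_0$ has degree at most three and $m_0=O(N\log N)$ edges.

All paths from the sources to a given vertex spell the same string. If the formula is satisfiable, sort the vertices lexicographically by the reversals of these strings. Break ties among trie vertices by the ordering of the sources, and among sinks in the direction of their tuple. This ordering is proper.

Now take any ordering $\pi$, and a tuple none of whose path or gadget edges is ignored. By (ii), its leaves are ordered like their sources. If $t_1<t_2$, then (ii) forces $w_1<w_2<w_3$, then $t_2<t_3$, and then $w_3<w_4$. The other case is symmetric, so the tuple is monotone. Each edge serves $O(1)$ tuples. Thus $\pi$ yields an assignment that fails $O(\operatorname{viol}(G_0,\pi))$ clauses. So for some constant $\gamma>0$, finding an ordering with
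$$\operatorname{viol}(G_0,\pi)\le\gamma m_0/\log m_0$$
whenever $G_0$ is a Wheeler graph suffices to decide 3-SAT. Here $m_0$ is polynomial in the number $\nu$ of 3-SAT variables.

For (a), take $\varepsilon=\gamma/(2\log m_0)$. The running time would be $2^{m_0^{o(1)}}=2^{o(\nu)}$.

For (b), fix $\eta>0$ with $m_0^\eta=o(\nu)$, and let $G$ consist of $\lceil2^{m_0^\eta}\rceil$ disjoint copies of $G_0$. If the formula is satisfiable, $G$ is a Wheeler graph, since we can break ties by copy first. We have $\log\log m\ge\eta\log m_0$. So with $\delta=\gamma\eta/2$, the algorithm orders some copy well enough, in time $2^{o(\nu)}$.

In both parts, the spare factor of two handles guarantees in expectation, by Markov's inequality. ∎

## 6 Open Problems

- Can the space in Theorem 3 be reduced to $m\log\sigma+O(m)$ bits for Wheeler graphs? Can the cost of a bad edge be reduced to $O(\log m)$ bits?
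- Can fast pattern matching be supported within the space of Theorem 3 when $k>0$?
- Does Theorem 12 remain true when all vertices left with in-degree zero must come first?

## References

1. J. Alanko, G. D'Agostino, A. Policriti, N. Prezza. Regular languages meet prefix sorting. *SODA*, 2020.
2. J. Alanko, G. D'Agostino, A. Policriti, N. Prezza. Wheeler languages. *Inf. Comput.*, 2021.
3. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.
4. R. Becker, M. Cáceres, D. Cenzato, S.-H. Kim, B. Kodric, F. Olivares, N. Prezza. Sorting finite automata via partition refinement. *ESA*, 2023.
5. R. Becker, S.-H. Kim, N. Prezza, C. Tosoni. Indexing finite-state automata using forward-stable partitions. arXiv:2406.02763, 2024.
6. D. K. Blandford, G. E. Blelloch, I. A. Kash. Compact representations of separable graphs. *SODA*, 2003.
7. G. E. Blelloch, A. Farzan. Succinct representations of separable graphs. *CPM*, 2010.
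8. H. L. Bodlaender, J. R. Gilbert, H. Hafsteinsson, T. Kloks. Approximating treewidth, pathwidth, frontsize, and shortest elimination tree. *J. Algorithms*, 1995.
9. N. Cotumaccio. Graphs can be succinctly indexed for pattern matching in $O(|E|^2+|V|^{5/2})$ time. *DCC*, 2022.
10. N. Cotumaccio, G. D'Agostino, A. Policriti, N. Prezza. Co-lexicographically ordering automata and regular languages, Part I. *J. ACM*, 2023.
11. N. Cotumaccio, N. Prezza. On indexing and compressing finite automata. *SODA*, 2021.
12. E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.*, 1994.
13. P. Ferragina, F. Luccio, G. Manzini, S. Muthukrishnan. Compressing and indexing labeled trees, with applications. *J. ACM*, 2009.
14. T. Gagie, G. Manzini, J. Sirén. Wheeler graphs: A framework for BWT-based data structures. *Theor. Comput. Sci.*, 2017.
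15. D. Gibney, S. V. Thankachan. On the hardness and inapproximability of recognizing Wheeler graphs. *ESA*, 2019. arXiv:1902.01960.
16. V. Guruswami. Inapproximability results for set splitting and satisfiability problems with no mixed clauses. *Algorithmica*, 2004.
17. K. Hashimoto. Closing the complexity gap for Wheeler graph recognition on $d$-NFAs. arXiv:2611.11572, 2026.
18. L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.*, 1992.
19. D. Kempa, T. Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.
20. E. Lee. Partitioning a graph into small pieces with applications to path transversal. *SODA*, 2017. arXiv:1607.05122.
21. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.*, 1979.
22. C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.*, 1991.
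23. N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
24. S. Schleimer, D. S. Wilkerson, A. Aiken. Winnowing: Local algorithms for document fingerprinting. *SIGMOD*, 2003.

## A Proof of Theorem 14

It suffices to achieve $O(\varepsilon m)$ and then rescale $\varepsilon$.

### A.1 Approximate Interval Models

Let $H$ be a simple undirected graph with $M$ edges whose vertices are colored with at most $K\ge2$ colors. At most two vertices of each color are *pinned*, each to $0$ or to $1$. A *model* gives every vertex a closed interval in $[0,1]$. Adjacent vertices must get intersecting intervals, vertices of one color must get disjoint intervals, and a pinned vertex must contain its pin.

**Lemma 16.** If $H$ has a model, then a model of a subgraph missing $O(\varepsilon M)$ edges can be found in time $2^{(K/\varepsilon)^{O(1/\varepsilon)}}M^{O(1)}$.

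*Proof.* Discard isolated vertices. Degrees below always refer to the original graph $H$.

**Bands.** Let $R=K^2/\varepsilon^2$ and $t=\lceil1/\varepsilon\rceil+1$. A vertex has *scale* $i\ge0$ if its degree lies in $(M/R^{i+1},M/R^i]$. For some $r\in[t]$, the vertices of scales $r,r+t,r+2t,\dots$ have total degree at most $2\varepsilon M$. Delete them.

The remaining runs of consecutive scales form *bands* $1,2,\dots$, in order of decreasing degree. For suitable numbers $d_b$, the degrees in band $b$ lie in $(d_b,R^td_b]$, and those in later bands are at most $d_b/R$. If band $b$ has $n_b$ vertices, then $\sum_bn_bd_b\le2M$ and $n_1\le2R^t$. Delete the pinned vertices outside band $1$, at a cost of at most $2KM/R$ edges. Let $H_b$ denote the current graph induced by bands $b,b+1,\dots$.

**Cutting.** Since $H$ has a model, its treewidth is less than $K$. A tree decomposition of width $O(K)$ can be found in time $2^{O(K)}M^{O(1)}$ [23]. Given vertex weights of total $W$ and a threshold $T$, we can therefore delete $O(KW/T)$ vertices so that all components weigh at most $T$. To do so, repeatedly delete a lowest bag whose subtree weighs more than $T$, and set that subtree aside. We use this in two ways.

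- For $b\ge2$, cut $H_b$ so that each component has at most $KR^t/\varepsilon$ vertices of band $b$. This deletes $O(\varepsilon n_b/R^t)$ vertices, and so $O(\varepsilon n_bd_b)$ edges.
- For $b\ge1$, weight each vertex of $H_{b+1}$ by its number of edges to band $b$, or by its degree if $b=1$. Let $W_b$ be the total weight. Cut $H_{b+1}$ into components of weight at most $\varepsilon d_b/K$. This deletes $O(K^2W_b/(\varepsilon d_b))$ vertices of degree at most $d_b/R$, and so $O(\varepsilon W_b)$ edges.

Summed over all $b$, both costs are $O(\varepsilon M)$.

**Building the model.** Process the bands from last to first, maintaining a model of each component. For $b\ge2$, treat each component $C$ of $H_b$ separately. For $b=1$, let $C$ be the whole graph. Let $U$ be the set of vertices of $C$ in band $b$, so that $|U|\le(K/\varepsilon)^{O(1/\varepsilon)}$.

In a model of $C[U]$, the interval endpoints divide $(0,1)$ into open *cells*. A component $C'$ of $C-U$ *fits* a cell if two conditions hold. All its neighbors in $U$ cover the cell, and no vertex of $U$ that covers the cell has a color occurring in $C'$.

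In the model of $H$, the intervals of $C'$ have a connected union. If this union avoids $0$, $1$ and the endpoints of $U$, then $C'$ fits a cell. Each point lies in at most $K$ intervals. So some model of $C[U]$ leaves at most $4K|U|$ components without a cell. (If $U$ is empty, all components fit.) Find one by trying all arrangements of the endpoints.

Detach each component without a cell from $U$, or delete it entirely if $b=1$. This costs at most $4\varepsilon d_b|U|$ edges, and so $O(\varepsilon M)$ in total. Shrink the models of the other components into disjoint subintervals of cells that they fit. The result is a model of each remaining component, and for $b=1$ a model of the whole remaining graph. ∎

### A.2 From Wheeler NFAs to Interval Models

Compute the ordered blocks of Lemma 11. Call a block a *junction* if it has in-neighbors in two different blocks $A<A'$. A junction is a single vertex. Indeed, suppose it contained $v<v'$ in a proper ordering. By stability, $v$ has an in-neighbor in $A'$ and $v'$ has one in $A$, contradicting (ii). Call the other blocks, except that of the start vertex, *ordinary*.

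Let $N(A,a)$ be the set of heads of the $a$-edges leaving a block $A$. It contains at most one ordinary block, since merging two would give a coarser stable partition. By (ii), a junction in $N(A,a)$ that has an in-neighbor before $A$ comes first in $N(A,a)$ in every proper ordering. Any other junction has an in-neighbor after $A$ and comes last.

Replace each junction in $N(A,a)$ by a private copy that receives the edges from $A$. Pin the copy to $0$ in the first case and to $1$ in the second. Give each set $N(A,a)$ its own color. The start vertex and the original junctions, which keep their outbound edges, also get colors of their own.

Make the color of $A$ the parent of the color of $N(A,a)$. This defines a forest, because a cycle of ordinary blocks would be unreachable from the start vertex. Each color has at most $\sigma$ children. Cutting the forest at the best residue of the depth modulo $\lceil1/\varepsilon\rceil$ loses at most $\varepsilon m$ edges. It leaves subtrees of at most $K=\sigma^{\lceil1/\varepsilon\rceil}$ colors.

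The graph on each subtree has a model. To see this, take the $1$-layout of a proper ordering and pull its intervals back along the subtree, as in Lemma 7. Rescale them into $(0,1)$ and extend the pinned intervals to their pins.

Apply Lemma 16 to each of these graphs. Output the blocks in order, sorting each block by its intervals and placing its deleted vertices arbitrarily within it.

Axiom (i) holds because the order of the blocks is proper for the quotient. For the same reason, two $a$-edges from different blocks satisfy (ii), since their heads share a block only if it is a junction. Finally, take two kept $a$-edges from one block $A$, with tails $u<u'$. Each head's interval meets the interval of its tail. So the heads are equal, or their intervals appear in the same order as those of $u$ and $u'$. Because of the pins, the order of the intervals in $N(A,a)$ agrees with the output ordering. Hence (ii) holds on all kept edges, and only $O(\varepsilon m)$ edges were lost. ∎
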